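# A Short Proof of Order-Optimal Regret for Virtual Trading in Electricity Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the problem of learning to divide a daily budget among $K$ virtual bids when the distribution of electricity prices is unknown. Baltaoglu, Tong, and Zhao proved that their algorithm, DPDS, has regret $O(\sqrt{T\log T})$ over $T$ days, for both the expected payoff and a mean-variance objective. We give a short proof of this theorem from first principles. It rests on one telescoping sum and on the fact that independent random variables are uncorrelated. For the same algorithm and under the same assumptions, the proof gives regret $O(\sqrt T)$, which matches the known lower bound. A short proof of that lower bound is included.

## I. Introduction

Wholesale electricity in the United States is priced twice: in a day-ahead (DA) market, and again in a real-time (RT) market at delivery. A virtual trader takes a position in the first market and closes it in the second. The trader does not know the distribution of the two prices, so profitable bids have to be learned from the price history.

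Baltaoglu, Tong, and Zhao [1] introduced an algorithm for this task, called dynamic programming on discrete set (DPDS). Each day it submits the bid that has the best historical performance among the feasible points of a grid. Their main theorem bounds its expected loss after $t$ observations by $O(\sqrt{\log t/t})$ and its regret by $O(\sqrt{T\log T})$.

### A. Main Contributions

The contribution of this paper is a simpler proof of that theorem in its full generality.

The proof in [1] splits the grid bids into good and bad ones by a threshold. It verifies a bounded-differences condition, applies McDiarmid's inequality, sums over exponentially many bad bids, and then tunes the threshold.

We instead bound the largest estimation error of a single option directly. Its square is at most a sum that is linear in the increments of the error, and the expectation of this sum is estimated by leaving out two days. The mean and the variance are handled in the same step. No concentration inequality, union bound, symmetrization, or martingale theorem is used, and there is no parameter to tune.

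The estimate does not depend on the number of grid points, so the conclusion is also stronger. The statistical part of the regret bound drops from order $K^{3/2}\sqrt{T\log T}$ to order $K\sqrt T$. This removes the $\sqrt{\log T}$ gap between the upper and lower bounds of [1].

### B. Related Work

Two lines of work bear on this paper: learning to bid, and maximal inequalities.

In the first, the closest works are [1] and its conference version [2], which treats the risk-neutral case with a bound on the total daily payoff. We know of no other analysis of DPDS. The model, the algorithm, the rounding of the optimal bid to the grid, and the distributions in the lower bound are all taken from these papers. Estimating one coordinate at a time is familiar from other auction models. For example, Potfer and Perchet [3] combine it with the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality to obtain regret $\tilde O(K\sqrt T)$ in multi-unit auctions.

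In the second, standard tools suggest two other routes to the theorem. A concentration inequality with a union bound for each option would shorten the argument of [1], but would keep the logarithm. The logarithm could be removed with the DKW inequality [4], [5], or by symmetrizing, sorting the prices, and bounding the maximum of a random walk (see the appendix of [6] for such an estimate). The rate $\sqrt T$ is therefore within reach of empirical process theory. Both routes call on a concentration or maximal inequality that needs its own proof, and must then adapt it to the sample variance. The argument below needs no such input.

Its ingredients are classical. Writing the sample variance as an average over pairs is a basic example in Hoeffding's theory of U-statistics [7]. The recursion for a maximum of partial sums underlies Garsia's proof of the maximal ergodic theorem [8]. Related arguments give maximal inequalities for dependent sequences [9], [10] and pathwise forms of Doob's inequalities [11]. Deleting the terms that depend on a given summand is a standard step in Stein's method [12]. What we add is their combination.

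## II. Virtual Trading in Electricity Markets

We use the model of [1]. There are $K$ trading options. On day $t$, option $k$ has DA price $\lambda_{t,k}$ and RT price $\pi_{t,k}$. After an affine change of prices, supply and demand bids take a common form with $\lambda_{t,k}>0$. A bid $z\ge 0$ on option $k$ then earns

$$
Y_{t,k}(z)=(\pi_{t,k}-\lambda_{t,k})\,\mathbf 1\{z\ge\lambda_{t,k}\}.
$$

As a function of $z$, this payoff starts at zero and jumps at most once.

## III. Online Learning Approach to Virtual Trading

### A. Problem Formulation

With daily budget $B$, the feasible bids form the set

$$
\mathcal F=\{x\in\mathbb R^K:\ x\ge0,\ \|x\|_1\le B\}.
$$

A policy $\mu$ selects $x_t^\mu\in\mathcal F$ from the prices and bids of days $1,\dots,t-1$. For a risk parameter $\rho\ge0$, the value of a bid is

$$
r^{(\rho)}(x)=\sum_{k=1}^K r_k^{(\rho)}(x_k),\qquad
r_k^{(\rho)}(z)=\mathbb E\,Y_{1,k}(z)-\rho\operatorname{Var}Y_{1,k}(z).
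$$

The case $\rho=0$ is the expected payoff.

### B. DPDS and Risk-Averse Learning

After $t\ge2$ days, let $\bar r_{t,k}(z)=\frac1t\sum_{i=1}^tY_{i,k}(z)$, and define the sample mean-variance

$$
\bar r^{(\rho)}_{t,k}(z)=\bar r_{t,k}(z)-\frac{\rho}{t-1}\sum_{i=1}^t\bigl(Y_{i,k}(z)-\bar r_{t,k}(z)\bigr)^2 .
$$

For a positive integer $\alpha_t$, put $\mathcal D_t=\{0,B/\alpha_t,2B/\alpha_t,\dots,B\}$ and $\mathcal F_t=\mathcal F\cap\mathcal D_t^K$. DPDS bids

$$
x^{\rm DPDS}_{t+1}\in\operatorname*{arg\,max}_{x\in\mathcal F_t}\ \bar r_t^{(\rho)}(x),\qquad
\bar r_t^{(\rho)}(x)=\sum_{k=1}^K\bar r^{(\rho)}_{t,k}(x_k).
$$

A dynamic program computes this maximizer [1]. Our analysis allows any tie-breaking rule and any feasible bids on the first two days.

### C. Order Optimality of DPDS

The three assumptions are those of [1].

**A1.** The price vectors $(\lambda_t,\pi_t)$ of different days are independent and have a common distribution $f$.

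**A2.** For every option $k$ and every $x\in\mathcal F$, we have $l\le Y_{t,k}(x_k)\le u$ almost surely.

**A3.** For all $x,y\in\mathcal F$, we have $|r^{(\rho)}(x)-r^{(\rho)}(y)|\le L\|x-y\|_p$.

Prices on the same day may be arbitrarily dependent. By A3 and compactness, $r^{(\rho)}$ has a maximizer $x^*$ on $\mathcal F$. The regret of a policy is

$$
\mathcal R_T^\mu(f)=\sum_{t=1}^T\mathbb E\bigl(r^{(\rho)}(x^*)-r^{(\rho)}(x_t^\mu)\bigr).
$$

**Theorem 1.** *Assume A1–A3, and run DPDS with $\alpha_t=\max(\lceil\alpha t^\gamma\rceil,2)$, where $\alpha>0$ and $\gamma\ge1/2$. Set*

$$
c=(u-l)+\rho(u-l)^2,\qquad C_0=LK^{1/p}B/\alpha+4Kc .
$$

*Then, for all $t\ge2$ and $T\ge2$,*

$$
\mathbb E\bigl(r^{(\rho)}(x^*)-r^{(\rho)}(x_{t+1}^{\rm DPDS})\bigr)\le \frac{C_0}{\sqrt t},
\qquad
\mathcal R_T^{\rm DPDS}(f)\le 2C_0\sqrt{T-1}.
$$

*Proof.* The argument is in Appendix A. ∎

Theorem 1 of [1] bounds the same two quantities by $C_1\sqrt{\log t/t}+C_2t^{-1/2}$ and $2(C_1+C_2)\sqrt{T\log T}$, for positive constants $C_1,C_2$ that depend on the parameters. Since $T-1\le T\log T$, it follows with $C_2=C_0$ and any $C_1>0$.

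The idea of the proof is that, apart from rounding, the expected loss of DPDS is at most the expected amount by which it overestimates its own bid. We show that the largest overestimate for each option has mean at most $4c/\sqrt t$.

The next statement is the lower bound of [1, Theorem 2], with $1/32$ in place of the slightly smaller constant $1/(16\sqrt5)$. It shows that the order $\sqrt T$ in Theorem 1 is the best possible.

**Theorem 2.** *Let $K=1$, $B=1$, and $\rho=0$. For every horizon $T\ge1$ and every policy $\mu$, some distribution $f$ satisfies A1–A3 with $[l,u]=[-1,1]$ and $L=3/2$, and has*

$$
\mathcal R_T^\mu(f)\ge\sqrt T/32 .
$$

*Proof.* The argument is in Appendix B. ∎

This proof is Le Cam's two-point method [13, Ch. 2], applied to the distributions of [1]. Comparing the two distributions directly avoids the third reference distribution and the relative entropy calculation used there.

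## IV. Conclusion

DPDS attains the optimal regret order $\sqrt T$, and an elementary second-moment argument proves it. The statistical estimate uses only that the sample objective of each option is an average, over pairs of days, of functions of bounded variation. The Lipschitz assumption and the grid spacing enter only through rounding, so refining the grid does not increase the statistical term of the bound.

## Appendix A: Proof of Theorem 1

**Step 1: Averaging over pairs of days.** Fix $t\ge2$ and an option $k$, and write $Y_i=Y_{i,k}$. For distinct days $i,j\le t$, let

$$
h_{ij}(z)=Y_i(z)-\frac\rho2\bigl(Y_i(z)-Y_j(z)\bigr)^2 .
$$

The identity $\sum_{i\ne j}(Y_i-Y_j)^2=2t\sum_i(Y_i-\bar r_{t,k})^2$ and A1 give

$$
\bar r^{(\rho)}_{t,k}(z)=\frac1{t(t-1)}\sum_{i\ne j}h_{ij}(z),
\qquad
\mathbb E\,h_{ij}(z)=r_k^{(\rho)}(z). \tag{1}
$$

By A2, on $[0,B]$ the step function $Y_i$ has at most one jump, of size at most $u-l$. The step function $(Y_i-Y_j)^2$ has at most two jumps, each of size at most $(u-l)^2$. Hence $h_{ij}$ has total variation at most $c$ on $[0,B]$.

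**Step 2: The largest overestimate.** Let $0=z_0<\dots<z_n=B$ be the points of $\mathcal D_t$, and define

$$
G_m=\bar r^{(\rho)}_{t,k}(z_m)-r_k^{(\rho)}(z_m),
\qquad
M_m=\max_{m\le s\le n}(G_s-G_m)\ \ge 0 .
$$

Then $M_n=0$, and $M_0=\max_sG_s$ because $G_0=0$. If $M_m>0$, its maximum is attained at some $s>m$, so $M_m-M_{m+1}=G_{m+1}-G_m$. Using $a^2-b^2\le2a(a-b)$, we get

$$
M_0^2=\sum_{m<n}\bigl(M_m^2-M_{m+1}^2\bigr)\le2\sum_{m<n}M_m\,(G_{m+1}-G_m). \tag{2}
$$

Let $\eta_m^{ij}$ be the increment $h_{ij}(z_{m+1})-h_{ij}(z_m)$ minus its mean. By Step 1, $G_{m+1}-G_m$ is the average of $\eta_m^{ij}$ over the pairs $i\neq j$, and $\sum_{m<n}|\eta_m^{ij}|\le2c$.

Fix a pair $(i,j)$. Define $M_m'$ in the same way as $M_m$, but with every term of the sum in (1) that involves day $i$ or day $j$ replaced by zero. There are at most $4(t-1)$ such terms. Each changes any difference $G_s-G_m$ by at most $c/(t(t-1))$, so $|M_m-M_m'|\le4c/t$.

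By A1, $M'_m$ is independent of $\eta^{ij}_m$, which has mean zero. Therefore

$$
\mathbb E\sum_{m<n}M_m\,\eta_m^{ij}
=\mathbb E\sum_{m<n}(M_m-M_m')\,\eta_m^{ij}
\le\frac{4c}{t}\cdot2c .
$$

Averaging over the pairs and applying (2) gives $\mathbb EM_0^2\le16c^2/t$. Thus

$$
\mathbb E\max_{z\in\mathcal D_t}\bigl(\bar r^{(\rho)}_{t,k}(z)-r_k^{(\rho)}(z)\bigr)=\mathbb EM_0\le\frac{4c}{\sqrt t}. \tag{3}
$$

**Step 3: The regret.** Round each coordinate of $x^*$ down to $\mathcal D_t$ to obtain a nonrandom $x'\in\mathcal F_t$. By (1), the definition of DPDS, and (3) summed over the options,

$$
r^{(\rho)}(x')=\mathbb E\,\bar r_t^{(\rho)}(x')
\le\mathbb E\,\bar r_t^{(\rho)}(x_{t+1}^{\rm DPDS})
\le\mathbb E\,r^{(\rho)}(x_{t+1}^{\rm DPDS})+\frac{4Kc}{\sqrt t}.
$$

By A3, $r^{(\rho)}(x^*)-r^{(\rho)}(x')\le LK^{1/p}B/\alpha_t$. Since $\alpha_t\ge\alpha\sqrt t$, the first claim follows.

Each $r_k^{(\rho)}$ takes values in $[\,l-\rho(u-l)^2,\,u\,]$ on $[0,B]$, so each of the first two days loses at most $Kc\le C_0$. Hence

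$$
\mathcal R_T^{\rm DPDS}(f)\le C_0\Bigl(2+\sum_{t=2}^{T-1}t^{-1/2}\Bigr)\le2C_0\sqrt{T-1}. \qquad\blacksquare
$$

## Appendix B: Proof of Theorem 2

Put $\epsilon=1/(4\sqrt T)$. Under $f_\pm$, let $\lambda_t$ be uniform on $[(1-\epsilon)/2,(1+\epsilon)/2]$ and let $\pi_t$ be Bernoulli with mean $1/2\pm\epsilon$, with all these variables independent. Payoffs lie in $[-1,1]$.

On the support of $\lambda_t$, the slope of $r^{(0)}$ is $(1/2\pm\epsilon-x)/\epsilon$. This lies in $[1/2,3/2]$ under $f_+$ and in $[-3/2,-1/2]$ under $f_-$. Elsewhere the slope is zero, so A1–A3 hold with $L=3/2$. With $q(x)=\Pr(\lambda_t\le x)$, it also follows that a bid $x$ loses at least $\frac\epsilon2(1-q(x))$ under $f_+$ and at least $\frac\epsilon2q(x)$ under $f_-$.

Let $P_\pm$ be the laws of the RT sequence $s\in\{0,1\}^T$, and let $\phi_t(s)=\mathbb E\bigl(q(x_t^\mu)\mid s\bigr)\in[0,1]$. The DA prices and any randomization of the policy are independent of $s$ and have the same law in both models. So $\phi_t$ is the same in both. With $\omega=\sum_s\min(P_+(s),P_-(s))$,

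$$
\mathcal R_T^\mu(f_+)+\mathcal R_T^\mu(f_-)
\ge\frac\epsilon2\sum_{t=1}^T\sum_s\Bigl(P_+(s)\bigl(1-\phi_t(s)\bigr)+P_-(s)\phi_t(s)\Bigr)
\ge\frac{\epsilon T\omega}2 .
$$

Since $\sum_s\max(P_+(s),P_-(s))=2-\omega$, the Cauchy–Schwarz inequality gives

$$
\omega(2-\omega)\ge\Bigl(\sum_s\sqrt{P_+(s)P_-(s)}\Bigr)^2=(1-4\epsilon^2)^T\ge1-4T\epsilon^2=\frac34 .
$$

Thus $\omega\ge1/2$, and one of the two regrets is at least $\epsilon T/8=\sqrt T/32$. ∎
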